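\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\cplx}[2]{\Omega_{#1}^\bullet(#2)}
\newcommand{\rra}{\rightrightarrows}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Diffeological forms on the leaf space of a singular foliation pull back to basic forms. Miyamoto showed that this pullback is an isomorphism when, for each $k$, the leaves of dimension $k$ together form a diffeological submanifold. We give a short proof based on Sard's theorem. It does not use Miyamoto's hypothesis, so the pullback is an isomorphism for every singular foliation. The same proof applies to second-countable or source-connected Lie groupoids.
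\end{abstract}

\title{Basic forms of a singular foliation, via Sard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:introduction}

Let $\cl F$ be a singular foliation of a manifold $M$. Thus $M$ is divided into connected immersed submanifolds, the leaves, whose dimensions need not agree, and each vector tangent to a leaf extends locally to a vector field tangent to all the leaves. There are two natural candidates for the de Rham complex of the leaf space. One is the complex $\cplx{b}{M,\cl F}$ of basic forms, which are the forms on $M$ annihilated by $\iota_X$ and $\cl L_X$ whenever $X$ is tangent to the leaves. The other is the complex $\cplx{}{M/\cl F}$ defined by the quotient diffeology. The projection $\pi:M\to M/\cl F$ compares them, and following Miyamoto \cite{M2021} we give a name to their agreement.

\begin{property}[P]
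The map $\pi^*$ is an isomorphism of $\cplx{}{M/\cl F}$ onto $\cplx{b}{M,\cl F}$.
\end{property}

The main theorem of \cite{M2021} establishes (P) when $\cl F$ is \emph{decomposed by dimension}, meaning that for each $k$ the union of the $k$-dimensional leaves is a diffeological submanifold of $M$. Our purpose is to give a simpler proof, which turns out to need no hypothesis on $\cl F$. We show:
\begin{enumerate}[label=(\Alph*)]
\item \label{item:A} Property (P) holds for every singular foliation (Theorem \ref{thm:main}).
\item \label{item:B} Its analogue holds for every Lie groupoid that is second-countable or source-connected, and so for every action of a second-countable Lie group (Corollary \ref{cor:groupoid}).
\end{enumerate}
The heart of the matter is to prove that $P^*\alpha=Q^*\alpha$ when $\alpha$ is basic and $P,Q:U\to M$ are smooth maps such that $P(u)$ and $Q(u)$ always share a leaf. We can flow from $P(u)$ to $Q(u)$, and flows along the leaves preserve $\alpha$, but the flow times need not depend smoothly on $u$. However, a differential form only sees first derivatives. Sard's theorem shows that the flow times can be chosen \emph{to first order} at almost every $u$, and this is enough.

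Hector, Mac\'ias-Virg\'os, and Sanmart\'in-Carb\'on \cite{HMS2011} proved (P) for regular foliations. They pass to a total transversal, and use the Baire category theorem to show that on a dense open set $P$ and $Q$ differ locally by a holonomy transformation. Miyamoto \cite{M2021} recasts this using Morita equivalence and the holonomy groupoid, and then reaches the singular case by induction on the dimension of the leaves, applying the regular case to each stratum. His later survey \cite{M2023} lists the general case as open, even in cohomology; item \ref{item:A} settles it. From \cite{HMS2011} we keep the strategy of using countability to verify $P^*\alpha=Q^*\alpha$ on a dense set. We do not use the regular case, transversals, holonomy, or strata, and for \ref{item:A} we use no groupoids.

As for \ref{item:B}, Karshon and Watts \cite{KW2016} treated Lie group actions whose identity component acts properly. Watts \cite{W2013} treated proper Lie groupoids and asked which other groupoids have the property, and \cite{M2021} covers source-connected linearizable ones. Recently Lin \cite{L2026} treated locally free actions of second-countable groups (and of certain others), by extending the Baire argument of \cite{HMS2011}.

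Sections \ref{sec:diffeology} and \ref{sec:foliations} contain standard material on quotient diffeologies and on flows along leaves, with proofs. The argument using Sard's theorem, and the deduction of \ref{item:A} and \ref{item:B}, are in Section \ref{sec:basic}. Unless we say otherwise, manifolds are $C^\infty$, Hausdorff, and second-countable.

\section{Diffeology}
\label{sec:diffeology}

We only need diffeology for quotients of manifolds; see \cite{I2013} for the general theory. Let $\sim$ be an equivalence relation on a manifold $M$, with quotient map $\pi:M\to M/{\sim}$.

\begin{definition}
A \emph{plot} of $M$ is a smooth map into $M$ from an open subset of some $\RR^d$. A \emph{plot} of $M/{\sim}$ is a map $R:U\to M/{\sim}$, with $U$ open in some $\RR^d$, that is locally of the form $\pi\circ P$ for a plot $P$ of $M$. We call such a $P$ a \emph{local lift} of $R$. A \emph{diffeological form} $\beta\in\Omega^p(M/{\sim})$ consists of a form $\beta(R)\in\Omega^p(U)$ for each plot $R:U\to M/{\sim}$, subject to $\beta(R\circ F)=F^*\beta(R)$ for smooth maps $F$ between open subsets of Cartesian spaces.
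\end{definition}

The pullback $\pi^*\beta$ is the ordinary form on $M$ characterized by $P^*(\pi^*\beta)=\beta(\pi\circ P)$ for all plots $P$ of $M$. Since $d$ and $\wedge$ are defined plot by plot, $\pi^*$ commutes with them. The following criterion is \cite[Articles 6.38 and 6.39]{I2013}.

\begin{lemma}
\label{lem:descent}
The map $\pi^*:\cplx{}{M/{\sim}}\to\cplx{}{M}$ is injective. A form $\alpha$ is in its image if and only if
\begin{equation}\label{eq:descent}
P^*\alpha=Q^*\alpha\quad\text{for all plots } P,Q:U\to M \text{ with } \pi\circ P=\pi\circ Q.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha=\pi^*\beta$, then $\beta(R)|_V=P^*\alpha$ for every local lift $P:V\to M$ of a plot $R$. So $\alpha$ determines $\beta$ and satisfies \eqref{eq:descent}. Conversely, given \eqref{eq:descent}, the forms $P^*\alpha$ coming from the local lifts of $R$ agree on overlaps, and glue to a form $\beta(R)$. If $P$ is a local lift of $R$, then $P\circ F$ is a local lift of $R\circ F$. Hence $\beta$ is a diffeological form, and $\pi^*\beta=\alpha$ by construction.
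\end{proof}

Equality of forms can be checked in charts, so \eqref{eq:descent} remains true when $U$ is any manifold, Hausdorff and second-countable or not.

\section{Singular Foliations}
\label{sec:foliations}

\begin{definition}
\label{def:foliation}
Let $\cl F$ be a partition of $M$ into connected immersed submanifolds, and write $L_x$ for the one containing $x$. A locally defined smooth vector field $X$ is \emph{tangent to} $\cl F$ if $X(x)\in T_xL_x$ throughout its domain. We call $\cl F$ a \emph{singular foliation} if every vector in every $T_xL_x$ is a value of such a field. A form $\alpha\in\cplx{}{M}$ is then \emph{basic} if $\iota_X\alpha=0$ and $\cl L_X\alpha=0$ for all $X$ tangent to $\cl F$.
\end{definition}

In \cite{M2021} the leaves are also required to be weakly embedded, which we will not need. We now describe both the leaves and the basic forms by means of countably many compositions of flows. The description of the leaves goes back to Stefan \cite{S1974} and Sussmann \cite{Su1973}; we only need the easy case, in which the leaves are given in advance. The computation with a single flow in part (b) is as in \cite{M2021}.

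\begin{proposition}
\label{prop:flows}
For a singular foliation $\cl F$ of $M$, there are countably many manifolds $N_I$ and smooth maps $s_I,t_I:N_I\to M$ such that:
\begin{enumerate}[label=(\alph*)]
\item points $x$ and $y$ share a leaf if and only if $(x,y)=(s_I(z),t_I(z))$ for some $I$ and $z\in N_I$;
\item a form $\alpha$ is basic if and only if $s_I^*\alpha=t_I^*\alpha$ for all $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $k$, the set $\{x\mid\dim L_x\geq k\}$ is covered by open sets on each of which some $k$ compactly supported fields tangent to $\cl F$ are linearly independent. By second-countability, countably many of these sets suffice. We thus obtain complete vector fields $X_1,X_2,\ldots$ tangent to $\cl F$ whose values span $T_xL_x$ at every $x$. Let $\phi^i:\RR\times M\to M$ be the flow of $X_i$. For each finite sequence $I=(i_1,\ldots,i_n)$, with $n\geq0$, put
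\[
N_I:=\RR^n\times M,\qquad s_I(\tau,x):=x,\qquad t_I(\tau,x):=\phi^{i_1}_{\tau_1}\circ\cdots\circ\phi^{i_n}_{\tau_n}(x).
\]

(a) The field $X_i$ restricts to a smooth vector field on each leaf $L$. If $\gamma:\RR\to M$ is an integral curve of $X_i$, then $\gamma^{-1}(L)$ is open, by local existence of integral curves in $L$ and their uniqueness in $M$. These open sets partition $\RR$, so $\gamma$ stays in one leaf. Hence $\phi^i$ restricts on each leaf $L$ to the flow of $X_i|_L$.

It remains to see that the group generated by all the $\phi^i_\tau$ is transitive on $L$. Given $x\in L$, choose $I$ so that $X_{i_1}(x),\ldots,X_{i_n}(x)$ is a basis of $T_xL$. The map $t_I(\cdot,x):\RR^n\to L$ has invertible derivative at $0$, so the orbit of $x$ contains a neighbourhood of $x$ in $L$. The orbits in $L$ are therefore open, and as $L$ is connected there is only one.

(b) On $\RR\times M$ we have
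\[
(\phi^i)^*\alpha=(\phi^i_\tau)^*\alpha+d\tau\wedge(\phi^i_\tau)^*\iota_{X_i}\alpha .
\]
So $(\phi^i)^*\alpha=\pr_2^*\alpha$ if and only if $\iota_{X_i}\alpha=0$ and $\cl L_{X_i}\alpha=0$. By Cartan's formula this pair of conditions is equivalent to $\iota_{X_i}\alpha=0$ and $\iota_{X_i}d\alpha=0$, which are pointwise and linear in $X_i$. Since the $X_i$ span, $\alpha$ is basic if and only if $s_I^*\alpha=t_I^*\alpha$ for all $I$ of length one. The identity then holds for all $I$ by induction on the length, because $t_{(i,J)}=\phi^i\circ(\id_\RR\times t_J)$.
\end{proof}

\section{Basic de Rham complexes}
\label{sec:basic}

We first show that a form killed by a countable family of smooth maps is killed by any smooth map into the union of their images (Proposition \ref{prop:vanishing}). Applying this to the form $\pr_1^*\alpha-\pr_2^*\alpha$ on $M\times M$ will give our results.

\subsection{Sard's theorem on a level set}

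Sard's theorem \cite{Sa1942} states that for a smooth map $F$ from a manifold to $\RR^d$, the image of the set of points where $dF$ is not onto is \emph{null}, that is, of Lebesgue measure zero. (In $\RR^0$, null means empty.) We need a version for the restriction of $F$ to a level set, which may be arbitrarily singular. The device of passing to hypersurfaces and inducting on dimension is borrowed from the classical proofs of Sard's theorem; see \cite{Mo1939} and \cite[\S3]{Mi1965}. The statement itself may well be folklore.

\begin{lemma}
\label{lem:sard}
Let $N$ be a manifold, let $F:N\to\RR^d$ and $G:N\to\RR^m$ be smooth, and set
\[
C(F,G):=\{z\in N\mid G(z)=0\text{ and } dF_z(\ker dG_z)\neq\RR^d\}.
\]
Then $F(C(F,G))$ is null.
\end{lemma}

\begin{proof}
We use induction on $\dim N$. For each component $G_j$ of $G$, the set
\[
H_j:=\{z\in N\mid G_j(z)=0\text{ and }(dG_j)_z\neq0\}
\]
is a hypersurface of $N$, possibly empty (and certainly so if $\dim N=0$). Let $z\in C(F,G)$. If $dG_z=0$, then $dF_z$ is not onto. Otherwise $z$ lies in some $H_j$, and then $z\in C(F|_{H_j},G|_{H_j})$, since $\ker d(G|_{H_j})_z\subseteq\ker dG_z$. The points of the first kind have null image by Sard's theorem, and those of the second kind by the inductive hypothesis.
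\end{proof}

\begin{proposition}
\label{prop:vanishing}
Let $f_i:N_i\to Y$ be countably many smooth maps between manifolds, and let $\omega\in\Omega^p(Y)$ satisfy $f_i^*\omega=0$ for all $i$. If a plot $h:U\to Y$ takes values in $\bigcup_i f_i(N_i)$, then $h^*\omega=0$.
\end{proposition}

\begin{proof}
Say $U$ is open in $\RR^d$, and embed $Y$ in some $\RR^m$ by Whitney's theorem. On $N_i\times U$ define
\[
F^i(z,u):=u,\qquad G^i(z,u):=f_i(z)-h(u).
\]
By Lemma \ref{lem:sard}, the set $E:=\bigcup_iF^i(C(F^i,G^i))$ is null. Let $u\in U\smallsetminus E$, and choose $i$ and $z$ with $f_i(z)=h(u)$. Then $G^i(z,u)=0$ but $(z,u)\notin C(F^i,G^i)$, so $dF^i$ maps $\ker dG^i_{(z,u)}$ onto $\RR^d$. In other words, for each $v\in\RR^d$ there is $w\in T_zN_i$ with $(df_i)_z(w)=dh_u(v)$. Choosing such a $w_j$ for each of $v_1,\ldots,v_p$, we get
\[
(h^*\omega)_u(v_1,\ldots,v_p)=(f_i^*\omega)_z(w_1,\ldots,w_p)=0.
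\]
Thus $h^*\omega$ vanishes on the dense set $U\smallsetminus E$, and by continuity on $U$.
\end{proof}

\subsection{Basic forms and singular foliations}

\begin{proposition}
\label{prop:relation}
Let $\sim$ be an equivalence relation on $M$ whose graph is the union of the images of countably many smooth maps $(s_i,t_i):N_i\to M\times M$, each $N_i$ being a manifold. Then $\pi^*$ maps $\cplx{}{M/{\sim}}$ isomorphically onto
\[
\{\alpha\in\cplx{}{M}\mid s_i^*\alpha=t_i^*\alpha\text{ for all }i\}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:descent}, $\pi^*$ is injective, and it lands in this set because $\pi\circ s_i=\pi\circ t_i$. Conversely, let $\alpha$ belong to the set. Then $\omega:=\pr_1^*\alpha-\pr_2^*\alpha$ pulls back to zero under every $(s_i,t_i)$. If $P$ and $Q$ are plots with $\pi\circ P=\pi\circ Q$, then $(P,Q)$ takes values in the graph of $\sim$, so Proposition \ref{prop:vanishing} gives
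\[
P^*\alpha-Q^*\alpha=(P,Q)^*\omega=0.
\]
By Lemma \ref{lem:descent}, $\alpha$ is in the image of $\pi^*$.
\end{proof}

This brings us to \ref{item:A}.

\begin{theorem}
\label{thm:main}
Let $\cl F$ be any singular foliation of a manifold $M$. Then
\[
\pi^*:\cplx{}{M/\cl F}\to\cplx{b}{M,\cl F}
\]
is an isomorphism of differential graded algebras.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:relation} to the maps $(s_I,t_I)$ of Proposition \ref{prop:flows}.
\end{proof}

The theorem contains all three results stated in the introduction of \cite{M2021}: those on regular foliations, on foliations decomposed by dimension, and on removing the zero-dimensional leaves.

\subsection{Basic forms and Lie groupoids}

This subsection is not needed for Theorem \ref{thm:main}. Let $\cl G\rra M$ be a Lie groupoid with source $s$ and target $t$. As in \cite{M2021}, we do not assume that the arrow space $\cl G$ is Hausdorff or second-countable. Write $M/\cl G$ for the orbit space, and $\cplx{b}{M,\cl G}$ for the forms on $M$ with $s^*\alpha=t^*\alpha$.

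\begin{corollary}
\label{cor:groupoid}
If $\cl G$ is second-countable, or if its source-fibers are connected, then $\pi^*:\cplx{}{M/\cl G}\to\cplx{b}{M,\cl G}$ is an isomorphism.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:descent}, $\pi^*$ is injective and lands in $\cplx{b}{M,\cl G}$. For surjectivity, it is enough to cover $\cl G$ by the images of countably many smooth maps $g_i:N_i\to\cl G$ from manifolds, since Proposition \ref{prop:relation} then applies to the maps $(s\circ g_i,t\circ g_i)$. If $\cl G$ is second-countable, we use a countable atlas.

Suppose instead that the source-fibers are connected. Cover the units by countably many chart domains $V_j$ of $\cl G$, and add their images under inversion to the list. The finite products of elements of the $V_j$ form a subgroupoid $\cl H$ that contains a neighbourhood of the units. The cosets $\cl Hg$ therefore partition each source-fiber into open sets, which forces $\cl H=\cl G$. We may now take for the $g_i$ the multiplication maps $V_{j_1}\times_M\cdots\times_MV_{j_n}\to\cl G$, whose domains are manifolds because $s$ and $t$ are submersions.
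\end{proof}

\begin{example}
Let a second-countable Lie group $K$ act on $M$, and let $\cl G=K\ltimes M$. For $\xi$ in the Lie algebra of $K$, write $\xi_M$ for the induced vector field. The derivative of $t$ at $(k,x)$ sends $(k\xi,v)$ to $k_*(\xi_M(x)+v)$. So $s^*\alpha=t^*\alpha$ exactly when $\alpha$ is invariant and horizontal. Corollary \ref{cor:groupoid} identifies these forms with $\cplx{}{M/K}$, whether or not the action is proper or locally free.
\end{example}

\begin{remark}
Some countability is necessary, as Lin \cite{L2026} observes. If $\RR$ with the discrete topology acts on the line by translations, then $dx$ is invariant and horizontal, while the orbit space is a point.
\end{remark}

\end{document}
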